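# Minimax Change Point Estimation in a Dynamic Stochastic Block Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a single change can be dated in a sequence of $n$ independent stochastic block model networks with $m$ nodes and at most $K$ unknown communities. Let $\mathcal E$ be the total signal-to-noise ratio of the change, and put $\mathcal E_*=m\log K+K\sqrt{m\log K}$. When $\mathcal E$ is below a constant multiple of $\mathcal E_*$, the minimax relative error has order $\min\{1,\mathcal E^{-1}+m^2\mathcal E^{-2}\}$, as if there were no communities. When $\mathcal E$ is above a constant multiple of $\mathcal E_*$, it has order $\mathcal E^{-1}+K^2\mathcal E^{-2}$, as if the communities were known. The bounds match up to constants for every $2\le K\le m$ and every sparsity level, with no condition on eigenvalues or community sizes. In particular, the oracle rate $\mathcal E^{-1}$ becomes attainable when $\mathcal E$ reaches the order $m\log K+K^2$. This settles a question of Bhattacharjee, Banerjee and Michailidis. The estimator adapts to $K$, the sparsity and the jump size, but takes exponential time. A polynomial-time version attains the oracle rate for $\mathcal E\gtrsim mK$ under a mild degree condition.

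## 1. Introduction

The stochastic block model (SBM) of Holland et al. (1983) assigns each of $m$ nodes to one of $K$ communities, and lets edge probabilities depend only on these labels. Its statistical limits for a single network are well studied. Estimating the edge probabilities has effective dimension $m\log K+K^2$ (Gao et al., 2015), and Banks et al. (2016) bound the threshold for finding the communities.

Bhattacharjee, Banerjee and Michailidis (2020), henceforth BBM, considered a dynamic SBM (DSBM) whose parameters change once in $n$ time points. Let $\kappa$ be the Euclidean size of the change and $\rho$ the largest edge probability, so that $\mathcal E\asymp n\kappa^2/\rho$. Their main theorem locates the change with relative error $O_P(1/\mathcal E)$, which we call the *oracle rate*. It assumes $\mathcal E/K^2\to\infty$ (SNR-DSBM), $\rho\gtrsim K^{-2}$, non-singular connection matrices, and an eigenvalue condition (A1) that controls the clustering error. A second method avoids clustering but needs $\mathcal E/m^2\to\infty$ (SNR-ER). BBM leave open what can be done when SNR-DSBM holds and both (A1) and SNR-ER fail.

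The closest other work is that of Wang, Yu and Rinaldo (2021), who allow several changes. They show that consistency is impossible when $\mathcal E/m$ is small, and possible when $\mathcal E\gtrsim m\log^{2+\varepsilon}n$. They obtain the rate $\log^2 n/\mathcal E$ when $\mathcal E\gtrsim mK\log^{2+\varepsilon}n$. Their preprint also remarks that exhaustive graphon estimation would replace $mK$ by $m+K^2$. Wang et al. (2025) remove the logarithm from the rate, though not from the condition, for multilayer networks with fixed latent positions. Zhao et al. (2019), Bhattacharyya et al. (2020) and Enikeeva and Klopp (2021) measure the change in other norms. Chatterjee et al. (2025) prove consistency near the detection threshold in sparse DSBMs.

To our knowledge, the minimax error between the detection threshold and the oracle regime has not been determined, nor has the point at which the oracle regime begins. Pilliat et al. (2020) raise the analogous question for Gaussian vectors.

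This paper makes three contributions.

1. We give one estimator whose relative error is always $O_P(\mathcal E^{-1}+m^2\mathcal E^{-2})$, and is $O_P(\mathcal E^{-1}+K^2\mathcal E^{-2})$ once $\mathcal E\ge C\mathcal E_*$.
2. We prove that the second rate can never be beaten, and that the first cannot be beaten when $\mathcal E\le c\mathcal E_*$. The minimax rate therefore drops abruptly at $\mathcal E_*$, and SNR-DSBM alone does not ensure even consistency.
3. We give a polynomial-time version. For bounded $K$ and $nm\rho\gtrsim\log m$, it is rate optimal on both sides of the threshold.

Several ingredients come from earlier work. Projecting on an estimated direction follows Wang and Samworth (2018) and Wang, Yu and Rinaldo (2021). Learning from the two ends of the sample is suggested in a remark of BBM. The expression $\mathcal E^{-1}+d\,\mathcal E^{-2}$ is familiar from clustering in dimension $d$ (Ndaoud, 2022). The quantity $\mathcal E_*/m$ has the form of the threshold for Gaussian mixtures with $K$ components in dimension $K$ (Banks et al., 2018; Even et al., 2024). Our lower bounds combine second moment calculations, in the tradition of Banks et al. (2016, 2018), with convexity of a Kullback–Leibler divergence. Similar convexity arguments are used to prove "all-or-nothing" transitions (Reeves et al., 2019; Niles-Weed and Zadik, 2020).

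Section 2 contains the model, the estimator and the main results. Section 3 treats the fast procedure, and Section 4 compares conditions and gives examples. Section 5 lists what remains open. The proofs are in Section 6.

## 2. The dynamic stochastic block model and the estimator

Fix $2\le K\le m$, $4\le N\le n/3$ and $0<\rho\le1$, and let $p=\binom m2$. A network is a vector in $\{0,1\}^p$ indexed by the pairs $i<j$, and $\|\cdot\|$ is the Euclidean norm. For $X\in\mathbb R^p$, the bold letter $\mathbf X$ denotes the associated symmetric matrix with zero diagonal. The letters $c,C$ denote positive absolute constants that may change from line to line. Numbered constants are also absolute, and stay fixed.

We observe $A_1,\dots,A_n$. All their entries are independent Bernoulli variables, and
$$
\mathbb EA_t=\begin{cases}P=(\Lambda_{z(i)z(j)})_{i<j},& t\le\eta,\\ Q=(\Delta_{w(i)w(j)})_{i<j},& t>\eta,\end{cases}\qquad N\le\eta\le n-N .
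$$
Here $\Lambda,\Delta\in[0,\rho]^{K\times K}$ are symmetric. The labelings $z,w:[m]\to[K]$ are arbitrary and need not be onto. The margin $N$ is known. The setting of BBM is $N=\lfloor c^*n\rfloor$ with $c^*$ a known constant. Define
$$
D=Q-P,\qquad \kappa=\|D\|>0,\qquad \mathcal E=\frac{N\kappa^2}{\rho},\qquad \mathcal E_*=m\log K+K\sqrt{m\log K},
$$
$$
\psi_k=\min\Big\{1,\ \frac1{\mathcal E}+\frac{k^2}{\mathcal E^2}\Big\}.
$$
Let $\Theta$ be the set of all such $(P,Q,\eta)$ for given $m,n,N,K,\rho,\kappa$.

Put $\ell=\lfloor N/4\rfloor$. For $r=1,\dots,4$, *block $r$* consists of the networks that enter
$$
\bar A_r^-=\frac1\ell\sum_{t=(r-1)\ell+1}^{r\ell}A_t,\qquad \bar A_r^+=\frac1\ell\sum_{t=(r-1)\ell+1}^{r\ell}A_{n+1-t}.
$$
The vectors $Y_r=\bar A_r^+-\bar A_r^-$ are independent and have mean $D$.

For a labeling $z'$, let $V_{z'}$ be the space of vectors $(B_{z'(i)z'(j)})_{i<j}$ with $B$ real and symmetric. Let $\Pi_{z',w'}$ be the orthogonal projection on $V_{z'}+V_{w'}$. Write $\operatorname{nor}(x)=x/\|x\|$, with $\operatorname{nor}(0)=0$. Let $T_\beta$ clip each coordinate to $[-\beta,\beta]$, and put $J=\lceil\log_2m\rceil$. Ties below are broken by any fixed rule.

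**Selection Algorithm.**

1. For $k=2,4,\dots,2^J$, form the family $\mathcal U_k=\{\operatorname{nor}(\Pi_{z',w'}Y_1):\ z',w':[m]\to[k]\}$.
2. For each family $\mathcal U$ and each $\beta\in\{1,2^{-1},\dots,2^{-J}\}$, keep the $g\in\{T_\beta u:u\in\mathcal U\}$ that maximizes $\langle g,Y_2\rangle$.
3. Among the vectors kept, let $g_1$ maximize $\langle g,Y_3\rangle$.
4. Put $g_2=\operatorname{nor}(Y_1)$. Optionally, compute *pilot labels* $\hat z,\hat w$ from blocks 2 and 3 by any method, and put $g_3=\operatorname{nor}(\Pi_{\hat z,\hat w}Y_1)$. Among these two or three vectors, let $\hat g$ maximize $\langle g,Y_4\rangle$.
5. With $\hat\mu=\frac12\langle\hat g,\bar A_4^-+\bar A_4^+\rangle$, return
$$
\hat\eta=\operatorname*{argmin}_{N\le v\le n-N}\ \sum_{t=N+1}^{v}\big(\langle\hat g,A_t\rangle-\hat\mu\big).
$$

The algorithm uses none of $K,\rho,\kappa$. It looks only for a direction correlated with $D$, and does not need to recover the communities. Clipping prevents a few edges in small communities from dominating the search in a sparse network.

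*Computational complexity.* Steps 1 and 2 enumerate labelings and take exponential time. Section 3 replaces this search.

### 2.1 Theoretical properties of $\hat\eta$

The following condition, with $C_0$ a sufficiently large absolute constant, lets the estimator benefit fully from the communities.

**SNR-SEL:** $\mathcal E\ge C_0\,\mathcal E_*$.

**Theorem 1 (Convergence rate of $\hat\eta$).** *For every parameter in $\Theta$ and every integer $1\le h\le N$, the following hold.*

*(a) Without further conditions,*
$$\mathbb P(|\hat\eta-\eta|\ge h)\le CN\psi_m/h .$$

*(b) Under SNR-SEL,*
$$\mathbb P(|\hat\eta-\eta|\ge h)\le CN\psi_K/h+C\sqrt{\psi_K}.$$

*(c) If pilot labels with values in $[K]$ are used, then*
$$\mathbb P(|\hat\eta-\eta|\ge h)\le CN\psi_K/h+\mathbb P\big(\|\Pi_{\hat z,\hat w}D\|<\kappa/2\big).$$

The proof is in Section 6.2.

### 2.2 On the condition SNR-SEL

Neither the rates nor the condition can be improved beyond constants. Every parameter satisfies $\kappa\le\rho\sqrt p$, so the restriction on $\kappa$ below only excludes jumps within a factor of two of the largest possible. Define
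$$
\mathcal R(h)=\inf_{\tilde\eta}\sup_{\Theta}\mathbb P(|\tilde\eta-\eta|\ge h/2),
$$
where the infimum is over all estimators, including those that know $K,\rho,\kappa$.

**Theorem 2 (Lower bounds).** *There is $c_0>0$ such that the following hold for $\kappa\le\rho\sqrt p/2$ and every integer $1\le h\le N$.*

*(a) $\mathcal R(h)\ge\frac14\exp\{-Ch/(N\psi_K)\}$. This remains true if $z$ and $w$ are known.*

*(b) If $\mathcal E\le c_0\mathcal E_*$, then $\mathcal R(h)\ge\frac14\exp\{-Ch/(N\psi_m)\}$.*

The proof is in Section 6.3. In the next two corollaries $n\to\infty$ and $N=\lfloor c^*n\rfloor$ for a fixed $c^*\in(0,1/3]$. The other parameters may vary freely with $n$, subject to $\kappa\le\rho\sqrt p/2$. Stochastic orders and limits are uniform over $\Theta$.

**Corollary 3 (Minimax rate).** *Suppose that $\mathcal E\notin(c_0\mathcal E_*,C_0\mathcal E_*)$, and put*
$$
\psi=\begin{cases}\psi_m,&\mathcal E\le c_0\mathcal E_*,\\ \psi_K,&\mathcal E\ge C_0\mathcal E_*.\end{cases}
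$$
*Then $|\hat\eta-\eta|/n=O_P(\psi)$. If $\liminf n\psi>0$, no estimator has relative error $o_P(\psi)$. Consistent estimation of $\eta/n$ is possible if and only if $\psi\to0$. Exact recovery of $\eta$ with probability tending to one is possible if and only if $n\psi\to0$.*

**Corollary 4 (Threshold for the oracle rate).** *Let $\mathcal E\to\infty$.*

*(a) If $\mathcal E\ge2C_0(m\log K+K^2)$, then $\rho^{-1}\kappa^2(\hat\eta-\eta)=O_P(1)$.*

*(b) If $\mathcal E=o(m\log K+K^2)$ and $\kappa^2=O(\rho)$, then for every $x>0$,*
$$
\liminf\ \inf_{\tilde\eta}\sup_\Theta\mathbb P\big(\rho^{-1}\kappa^2|\tilde\eta-\eta|\ge x\big)\ge\tfrac14 .
$$

Part (a) is the conclusion of the main theorem of BBM, without (A1), non-singularity or a lower bound on $\rho$. When $\kappa^2/\rho\to\infty$, that conclusion amounts to exact recovery, which Corollary 3 covers.

**Remark 1.** Theorems 1(c) and 2(a) show that $\psi_K$ is the minimax rate for known communities. Theorems 1(a) and 2(a), with $K=m$, show that $\psi_m$ is the minimax rate for unstructured edge probabilities. In the worst case, unknown communities thus give no gain below $\mathcal E_*$ and cause no loss above it.

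**Remark 2 (Unknown margin and several changes).** Suppose the sequence has changes $\eta_j$ with minimal spacing $\delta\ge68$, endpoints included. Suppose also that, on an event $\Omega$, a preliminary method finds their number and gives $|\tilde\eta_j-\eta_j|\le\delta/64$. The method may use the same data.

Let $N$ be the largest power of two not exceeding one eighth of the estimated minimal spacing. Let $a$ be the multiple of $N$ nearest to $\tilde\eta_j$, and run the algorithm on the window $(a-2N,a+2N]$. On $\Omega$ we have $\delta/17\le N\le\delta/7$ and $|a-\eta_j|<N$. The window is therefore one of at most four deterministic windows, each of which satisfies our model. For each $j$, the error probability is at most $\mathbb P(\Omega^c)$ plus the sum of the four corresponding bounds from Theorem 1.

## 3. A fast procedure for change point estimation

Let $\mathbf Y_1^{(j)}$ be the part of the spectral decomposition of $\mathbf Y_1$ given by its $j$ eigenvalues of largest modulus. Let $y^{(j)}\in\mathbb R^p$ collect its entries above the diagonal.

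**Fast Algorithm.** Run the Selection Algorithm with the single family $\{\operatorname{nor}(y^{(j)}):1\le j\le m\}$ in Step 1. Call the result $\hat\eta_{\rm F}$.

*Computational complexity.* One eigendecomposition and $O(m^3\log m+m^2n)$ further operations suffice, apart from any pilot clustering.

### 3.1 Theoretical results for $\hat\eta_{\rm F}$

Let $C_1$ be a sufficiently large absolute constant.

**SNR-FAST:** $\mathcal E\ge C_1K\big(m+\frac{\log m}{N\rho}\big)$.

If $Nm\rho\ge\log m$, this reads $\mathcal E\gtrsim mK$. That proviso concerns the degree summed over time, so individual networks may have vanishing average degree.

**Theorem 5 (Convergence rate of $\hat\eta_{\rm F}$).** *Parts (a) and (c) of Theorem 1 hold for $\hat\eta_{\rm F}$. Under SNR-FAST, for every integer $1\le h\le N$,*
$$
\mathbb P(|\hat\eta_{\rm F}-\eta|\ge h)\le\frac{CN}{h\mathcal E}+\frac C{\sqrt m}.
$$

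The lower bounds are worst-case statements. On smaller classes the communities may be visible in $P$ and $Q$ separately, however small the change. Pilot labels exploit this.

Given $K$, project the columns of $\bar{\mathbf A}_3^-$ on the span of the $K$ eigenvectors of $\bar{\mathbf A}_2^-$ whose eigenvalues have largest modulus. Divide the projected columns into $K$ groups by single linkage. This defines $\hat z$, and $\hat w$ is obtained in the same way from $\bar{\mathbf A}_2^+$ and $\bar{\mathbf A}_3^+$.

**Proposition 6 (Pilot labels).** *There is $C_2$ with the following property. Suppose the $m\times m$ matrices $(\Lambda_{z(i)z(j)})$ and $(\Delta_{w(i)w(j)})$, diagonals included, have $K$-th singular value at least $\nu$, where*
$$
\frac{\nu^2}m\ge C_2\Big(\frac{\rho(K+\log m)}N+\frac{\log^2m}{N^2}+\rho^2\Big).\tag{3.1}
$$
*Then $\hat z$ and $\hat w$ equal $z$ and $w$, up to relabeling, with probability at least $1-C/m$. In that case $\Pi_{\hat z,\hat w}D=D$.*

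**Remark 3.** The first half of (A1) in BBM is $Km\rho/\nu^2\to0$, where, as in their examples, $\nu$ is computed with the diagonal included. If $N\asymp n$ and $\log m=O(n\sqrt{K\rho})$, it implies (3.1). Under this growth condition, Theorem 5 recovers the rate of BBM under their own hypotheses. The second half of (A1) is not needed, and SNR-DSBM weakens to $\mathcal E\gtrsim K^2$ with $\mathcal E\to\infty$.

## 4. Comparison with earlier conditions

The table takes $N\asymp n$ and translates earlier guarantees into our notation.

| Method | Main conditions | Relative error |
|---|---|---|
| BBM, with clustering | $\mathcal E\gg K^2$, (A1), $\rho\gtrsim K^{-2}$ | $1/\mathcal E$ |
| BBM, two-step | $\mathcal E\gg m^2$ | $1/\mathcal E$ |
| Wang–Yu–Rinaldo, segmentation | $\mathcal E\gtrsim m\log^{2+\varepsilon}n$, $m\rho\ge\log m$ | $\log n\,\{(\rho\mathcal E)^{-1/2}+m\sqrt{\log n}/\mathcal E\}$ |
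| Wang–Yu–Rinaldo, refinement | $\mathcal E\gtrsim mK\log^{2+\varepsilon}n$, $m\rho\ge\log m$ | $\log^2n/\mathcal E$ |
| Theorems 1(a) and 5 | none | $\psi_m$ |
| Theorem 5 | $\mathcal E\gtrsim mK$, $nm\rho\gtrsim\log m$, $m\to\infty$ | $1/\mathcal E$ |
| Theorem 1(b) | $\mathcal E\gtrsim m\log K+K\sqrt{m\log K}$ | $1/\mathcal E+K^2/\mathcal E^2$ |

Our bounds, like those of BBM, hold in probability. Those of Wang, Yu and Rinaldo hold for all changes simultaneously, with failure probability polynomially small in $n$.

**(A) A few nodes change community.** Let $K$ be fixed and the communities of comparable size. Let the within- and between-community probabilities differ by order $\rho$. If $r=o(m)$ nodes move, then $\mathcal E\asymp nrm\rho$. The oracle rate holds once $nr\rho$ exceeds a constant. In comparison, SNR-ER needs $nr\rho/m\to\infty$, and (A1) needs $m\rho\gtrsim\sqrt n$.

**(B) SNR-DSBM alone.** Take $K=2$, $\rho=1/2$ and $\mathcal E=\sqrt m\to\infty$. Then SNR-DSBM holds, but $\psi=1$ and no estimator is uniformly consistent. In contrast, if $K^2\gtrsim m\log m$, SNR-DSBM alone gives the oracle rate, by Corollary 4.

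**(C) Many communities.** Let $K\asymp m^{3/4}$, so that $\mathcal E_*\asymp m^{5/4}\sqrt{\log m}$. As $\mathcal E$ grows, the minimax rate passes through four regimes: $1$, $m^2/\mathcal E^2$, $m^{3/2}/\mathcal E^2$ and $1/\mathcal E$. The transitions occur at $m$, $\mathcal E_*$ and $m^{3/2}$. At $\mathcal E_*$, multiplying the signal by a constant divides the error by a factor of order $\sqrt m$.

## 5. Concluding Remarks

We have determined the minimax rate for locating a change in a DSBM, outside a window of constant ratio around $\mathcal E_*$. Inside the window we know only that the rate lies between $\psi_K$ and $\psi_m$. For growing $K$, we do not know whether a polynomial-time method can be rate optimal when $\mathcal E_*\ll\mathcal E\ll mK$. We have not studied limit distributions or dependence across time.

## 6. Proofs and Other Technical Material

Put $W_r=Y_r-D$ and $\sigma^2=2\rho/\ell$. The coordinates of $W_r$ are independent and centered, with variance at most $\sigma^2$. Hence $\operatorname{Var}\langle g,W_r\rangle\le\sigma^2\|g\|^2$, and $\mathbb E\|\Pi W_r\|^2\le d\sigma^2$ for an orthogonal projection $\Pi$ of rank $d$. Since $N/7\le\ell\le N$ and $\kappa\le m\rho$,
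$$
\sigma^2/\kappa^2\le14/\mathcal E,\qquad \ell\kappa\ge\mathcal E/(7m).\tag{6.1}
$$

### 6.1 Selected useful lemmas

Besides Bernstein's inequality, we use four published results.

**(F1) Hájek–Rényi.** If $\zeta_1,\zeta_2,\dots$ are independent and centered with variance at most $\rho$, then
$$\mathbb P\Big(\sup_{j\ge h}|\zeta_1+\dots+\zeta_j|/j\ge x\Big)\le\frac{2\rho}{hx^2}.$$

**(F2) Klein and Rio (2005, Theorem 1.1).** Let $Z=\sup_f\sum_if_i(X_i)$ over a countable class, where the $X_i$ are independent and each $f_i(X_i)$ is centered with values in $[-1,1]$. Put $v=2\mathbb EZ+\sup_f\operatorname{Var}\sum_if_i(X_i)$. Then
$$\mathbb P(Z\ge\mathbb EZ+x)\le\exp\{-x^2/(2v+3x)\}.$$

**(F3) Bandeira and van Handel (2016, Corollary 3.12 and Remark 3.13).** Let $\mathbf X$ be a symmetric $m\times m$ matrix with independent centered entries on and above the diagonal. Suppose they are bounded by $M$ and have variance at most $a$. Then $\|\mathbf X\|_{\rm op}\le C(\sqrt{ma}+M\sqrt{\log m})$ with probability at least $1-1/m$.

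**(F4) Bretagnolle–Huber.** For probability measures $\mu,\mu'$ and any event $F$,
$$\mu(F)+\mu'(F^c)\ge\tfrac12e^{-\mathrm{KL}(\mu\|\mu')}.$$

The next three lemmas are standard in nature.

**Lemma 7.** *Let $S$ be a sum of independent centered vectors of norm at most $1/\ell$. Suppose $\mathbb E\|S\|^2\le b^2$, and $\operatorname{Var}\langle g,S\rangle\le\sigma^2$ for all unit vectors $g$. Then*
$$\mathbb P(\|S\|\ge2b)\le\exp\big(-\min\{b^2/(4\sigma^2),\ \ell b/14\}\big).$$

*Proof.* Apply (F2) to $Z=\ell\|S\|=\sup_{\|g\|\le1}\ell\langle g,S\rangle$ with $x=\ell b$. Here $\mathbb EZ\le\ell b$ and $2v+3x\le2\ell^2\sigma^2+7\ell b$. ∎

**Lemma 8.** *For each block average $\bar A=\bar A_r^\pm$, with probability at least $1-2/m$,*
$$\|\bar{\mathbf A}-\mathbb E\bar{\mathbf A}\|_{\rm op}\le C\sqrt{mN\rho+\log m}\,/N .$$

*Proof.* The entries $X_e$ of $\ell(\bar A-\mathbb E\bar A)$ are centered binomial variables with variance at most $a=\ell\rho$. If $a\le m^{-1/2}$, take $M=8$, so that $\mathbb P(|X_e|>M)\le a^9\le m^{-4}$. Otherwise take $M=C(\sqrt{a\log m}+\log m)$, and Bernstein's inequality gives the same bound. In both cases $M^2\log m\le C(ma+\log m)$.

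Let $X'_e=X_e1\{|X_e|\le M\}$. Then $X'=X$ with probability at least $1-m^{-2}$. By Cauchy–Schwarz, $|\mathbb EX'_e|\le\sqrt a\,m^{-2}$, so $\|\mathbb E\mathbf X'\|_{\rm op}\le\sqrt a$. Now apply (F3) to $\mathbf X'-\mathbb E\mathbf X'$. ∎

**Lemma 9.** *Let $\epsilon,\epsilon'$ be independent vectors of independent uniform signs. If $\|\Gamma\|_{\rm op}^2\le1/2$, then $\mathbb E\exp(\epsilon^\top\Gamma\epsilon')\le\exp(\|\Gamma\|_F^2)$.*

*Proof.* Since $\cosh x\le e^{x^2/2}$, replacing first $\epsilon$ and then $\epsilon'$ by standard Gaussian vectors can only increase the expectation. The Gaussian value is $\prod_i(1-s_i^2)^{-1/2}$, where the $s_i$ are the singular values of $\Gamma$. Finally, $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$. ∎

The following two lemmas analyze the algorithm. They apply to both of its versions.

**Lemma 10 (Steps 2 and 3).** *Condition on block 1. Suppose some family $\mathcal U$ contains a vector $u$ with $\langle u,D\rangle\ge q>0$. Then*
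$$
\mathbb P\big(\langle g_1,D\rangle<q/4\big)\le2|\mathcal U|\exp\Big(-\frac{q^2}{768\sigma^2}\Big)+C\sqrt m\,\frac{\sigma^2}{q^2}.
$$

*Proof.* Since $q\le\kappa\le m\rho$, there is a largest grid value $\beta\le\rho/q$. If $\beta=1$, then $T_\beta u=u$. Otherwise $\beta>\rho/(2q)$. Using $|D_e|\le\rho$ and $(|x|-\beta)_+\le x^2/(4\beta)$, we then get
$$
|\langle u-T_\beta u,D\rangle|\le\rho/(4\beta)\le q/2 .
$$
In both cases $\langle T_\beta u,D\rangle\ge q/2$.

For $g\in T_\beta\mathcal U$, the variable $\langle g,W_2\rangle$ is a sum of independent centered terms bounded by $\beta/\ell$. Its variance is at most $\sigma^2$. As $\beta q/\ell\le\sigma^2/2$, Bernstein's inequality gives
$$
\mathbb P(|\langle g,W_2\rangle|\ge q/16)\le2\exp\{-q^2/(768\sigma^2)\}.
$$
If none of these $|\mathcal U|$ events occurs, the vector kept for $(\mathcal U,\beta)$ satisfies $\langle g,D\rangle\ge q/2-q/8=3q/8$.

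At most $J(J+1)\le C\sqrt m$ vectors are kept. They have norm at most one and are independent of $W_3$. By Chebyshev's inequality, all of them satisfy $|\langle g,W_3\rangle|\le q/16$, except with probability $C\sqrt m\,\sigma^2/q^2$. Then $\langle g_1,D\rangle\ge3q/8-q/8=q/4$. ∎

**Lemma 11 (Steps 4 and 5).** *Condition on blocks 1–3, and suppose $\max_i\langle g_i,D\rangle\ge q>0$. Then, for $1\le h\le N$,*
$$\mathbb P(|\hat\eta-\eta|\ge h)\le C\rho/(hq^2).$$

*Proof.* By Chebyshev's inequality, except with probability $384\rho/(\ell q^2)$, every $g_i$ satisfies
$$
|\langle g_i,\bar A_4^--P\rangle|\le q/8,\qquad|\langle g_i,\bar A_4^+-Q\rangle|\le q/8 .
$$
On this event $\langle\hat g,D\rangle\ge q/2$ and $|\hat\mu-\frac12\langle\hat g,P+Q\rangle|\le q/8$.

Condition on block 4 as well. The variables $\langle\hat g,A_t\rangle-\hat\mu$, for $N<t\le n-N$, are independent with variance at most $\rho$. Their means are at most $-q/8$ for $t\le\eta$, and at least $q/8$ for $t>\eta$.

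If $\hat\eta=\eta+j$ with $j\ge h$, the sum over $\eta<t\le\eta+j$ is nonpositive. It therefore deviates from its mean by at least $jq/8$. By (F1), this happens for some $j\ge h$ with probability at most $128\rho/(hq^2)$. The case $\hat\eta\le\eta-h$ is symmetric. Since $\ell\ge h/7$, the lemma follows. ∎

### 6.2 Proof of Theorem 1

Each bound is trivial when the relevant $\psi_k$ equals one. We therefore take $\psi_k=\mathcal E^{-1}+k^2\mathcal E^{-2}$.

*Parts (a) and (c).* Condition on blocks 2 and 3. For (a), let $\Pi$ be the identity, which has rank $d\le m^2$. For (c), let $\Pi=\Pi_{\hat z,\hat w}$, which has rank $d\le2K^2$. Suppose that $a=\|\Pi D\|\ge\kappa/2$, which is automatic in (a).

We have $\langle\Pi Y_1,D\rangle=a^2+\langle W_1,\Pi D\rangle$. Thus
$$
\mathbb P\big(\langle\Pi Y_1,D\rangle<a^2/2\big)\le4\sigma^2/a^2 .\tag{6.2}
$$
Off this event, Lemma 11 applies with $q=a^2/(2\|\Pi Y_1\|)$. Also $\mathbb E\|\Pi Y_1\|^2\le a^2+d\sigma^2$. Integrating over block 1 and using (6.1), we get
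$$
\mathbb P(|\hat\eta-\eta|\ge h)\le\frac{4\sigma^2}{a^2}+\frac{C\rho}{h}\cdot\frac{a^2+d\sigma^2}{a^4}\le\frac{CN}h\Big(\frac1{\mathcal E}+\frac d{\mathcal E^2}\Big).
$$

*Part (b).* Let $\Pi=\Pi_{z,w}$, so that $\Pi D=D$. Put $b=\kappa+\sqrt2K\sigma$. We bound the probability of $\{\|\Pi W_1\|\ge2b\}$ in two ways.

- By Markov's inequality and (6.1), it is at most $7K^2/\mathcal E$.
- By Lemma 7 and (6.1), it is at most $\exp\{-\mathcal E/(98m)\}$. This is at most $K^{-2}$ when $C_0\ge196$.

It is therefore at most the geometric mean of the two bounds, $\sqrt{7/\mathcal E}$. Together with (6.2), this shows that, except with probability $C\sqrt{\psi_K}$,
$$
\langle\operatorname{nor}(\Pi Y_1),D\rangle\ge q:=\frac{\kappa^2}{6b}.
$$
By (6.1),
$$
\frac{\sigma^2}{q^2}\le72\Big(\frac{\sigma^2}{\kappa^2}+\frac{2K^2\sigma^4}{\kappa^4}\Big)\le C_3\psi_K,
$$
where $C_3$ does not depend on $C_0$.

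The vector $\operatorname{nor}(\Pi Y_1)$ belongs to $\mathcal U_k$ for the power of two $k\in[K,2K)$. Moreover $\log|\mathcal U_k|\le2m\log k\le4m\log K$. Condition SNR-SEL gives
$$
m\log K\le\frac{2}{C_0\psi_K}.
$$
For large $C_0$, the bound in Lemma 10 is thus at most
$$
2\exp\Big(\frac8{C_0\psi_K}-\frac1{768C_3\psi_K}\Big)+C\sqrt m\,\psi_K\le C\sqrt{\psi_K}.
$$
When $\langle g_1,D\rangle\ge q/4$, Lemma 11 bounds the error probability by $C\rho/(hq^2)\le CN\psi_K/h$. ∎

### 6.3 Proof of Theorem 2

In most of the range of interest, the presence of a change is easy to detect. The next lemma remains informative there, because it uses only the logarithm of the second moment.

**Lemma 12.** *Let $\xi$ be a random vector in $\{\pm1\}^p$ that always lies in $V_w$ for some, possibly random, $w:[m]\to[K]$. Let $\xi'$ be an independent copy, and put*
$$
\lambda=\frac{4\mathcal E}{p(1-\rho/2)},\qquad\Phi=\log\mathbb E\exp(\lambda\langle\xi,\xi'\rangle).
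$$
*If $\kappa\le\rho\sqrt p/2$ and $1\le h\le N$, then $\mathcal R(h)\ge\frac14\exp(-h\Phi/N)$.*

*Proof.* Let every entry of $P$ be $\rho/2$. Let $Q=P+\theta\xi$ with $\theta=\kappa/\sqrt p\le\rho/2$. With either $\eta_0=n-N$ or $\eta_1=n-N-h$ as change point, this gives a parameter in $\Theta$.

Let $\pi$ be the law of one network with mean $P$. Let $\mu_j$ be the joint law of networks $X_1,\dots,X_j$ that, given $\xi$, are independent with mean $Q$. Put $f(j)=\mathrm{KL}(\mu_j\|\pi^{\otimes j})$. After averaging over $\xi$, the data have law $\mathbb P_\eta=\pi^{\otimes\eta}\otimes\mu_{n-\eta}$. The last $N$ coordinates of $\mu_{N+h}$ have law $\mu_N$, so
$$
\mathrm{KL}(\mathbb P_{\eta_1}\|\mathbb P_{\eta_0})=\mathrm{KL}(\mu_{N+h}\|\pi^{\otimes h}\otimes\mu_N)=f(N+h)-f(N).
$$
Writing $\mathsf H$ for entropy,
$$
f(j+1)-f(j)=-\mathsf H(X_{j+1}\mid X_1,\dots,X_j)-\mathbb E\log\pi(X_1).
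$$
This is nondecreasing in $j$, because the sequence is exchangeable and conditioning reduces entropy. Hence $f$ is convex, and
$$
f(N+h)-f(N)\le\frac hN\{f(2N)-f(N)\}\le\frac hNf(2N).
$$
By Jensen's inequality and a direct computation for Bernoulli variables,
$$
f(2N)\le\log\int\Big(\frac{d\mu_{2N}}{d\pi^{\otimes2N}}\Big)^2d\pi^{\otimes2N}
=\log\mathbb E\prod_e\Big(1+\frac{\theta^2\xi_e\xi'_e}{\frac\rho2(1-\frac\rho2)}\Big)^{2N}\le\Phi .
$$
Now apply (F4) with $F=\{|\tilde\eta-\eta_1|\ge h/2\}$. On $F^c$ we have $|\tilde\eta-\eta_0|\ge h/2$. ∎

We apply the lemma with three priors. Note that $\lambda\le8\mathcal E/p\le32\mathcal E/m^2$. Put $s=\lceil m/K\rceil\le2m/K$, and fix sizes $n_1,\dots,n_K\in\{\lfloor m/K\rfloor,s\}$ with sum $m$. Let $B$ be a symmetric $K\times K$ matrix with independent uniform signs on and above the diagonal.

#### 6.3.1 Part (a)

Fix $z=w$ with these sizes, and let $\xi_{ij}=B_{w(i)w(j)}$. Let $p_{ab}\le s^2$ count the node pairs with labels $\{a,b\}$. Then
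$$
\Phi=\sum_{a\le b}\log\cosh(\lambda p_{ab})\le\min\{\lambda p,\ \lambda^2s^2p/2\}\le C\min\{\mathcal E,\ \mathcal E^2/K^2\}\le C/\psi_K .
$$
Lemma 12 gives (a).

#### 6.3.2 Part (b) when $K^2\le2m\log K$

For both cases of part (b), it suffices to find a prior with
$$
\Phi\le1+C\lambda^2m^2.\tag{6.3}
$$
Indeed, $\mathcal E\le c_0\mathcal E_*\le m^2$ for $c_0\le1/2$. Hence $1/\psi_m\ge\max\{1,\mathcal E^2/(2m^2)\}$, and (6.3) gives $\Phi\le C/\psi_m$.

Let $2^r$, with $r\ge0$, be the largest power of two not exceeding $\min\{K/2,\sqrt m\}$. Put $L=4^r$. Then $K/16\le L\le m$, so $\log K\le3(1+\log L)$. In the present case $\mathcal E_*\le3m\log K$. For small $c_0$ we therefore have
$$
\alpha:=\lambda m\le(1+\log L)/144 .
$$

Draw independent uniform $\epsilon_i\in\{\pm1\}$ and $x_i\in\{0,1\}^r$, and set
$$
\xi_{ij}=\epsilon_i\epsilon_j(-1)^{x_i\cdot x_j}.
$$
This uses at most $2^{r+1}\le K$ communities. In distribution,
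$$
\langle\xi,\xi'\rangle=\sum_{i<j}\epsilon_i\epsilon_jH_{y_iy_j}.
$$
Here the types $y_i$ are independent and uniform on $\{0,1\}^{2r}$, and independent of the signs. The matrix $H_{yy'}=(-1)^{y\cdot y'}$ is an $L\times L$ Hadamard matrix, so $\|H\|_{\rm op}=\sqrt L$.

Call a type *heavy* if more than $T=12mL^{-3/4}$ nodes have it. Let $R$ be the number of nodes of heavy type. The pairs that contain such a node contribute at most $\alpha R$ to $\lambda\langle\xi,\xi'\rangle$.

*The other nodes.* Condition on the types. Let $M=(H_{y_iy_j})$, restricted to the nodes that are not of heavy type. Then $M=ZHZ^\top$ for a membership matrix $Z$ with $\|Z\|_{\rm op}^2\le T$. Since $1+\log L\le4L^{1/4}$,
$$
\lambda\|M\|_{\rm op}\le12\alpha L^{-1/4}\le1/3 .
$$
We decouple as in Rudelson and Vershynin (2013). For a uniform random subset $S$ of these nodes,
$$
\sum_{i<j}\epsilon_i\epsilon_jM_{ij}=2\,\mathbb E_S\sum_{i\in S,\,j\notin S}\epsilon_i\epsilon_jM_{ij}.
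$$
Jensen's inequality and Lemma 9, applied to $2\lambda M_{S\times S^c}$, give
$$
\mathbb E_\epsilon\exp\Big(\lambda\sum_{i<j}\epsilon_i\epsilon_jM_{ij}\Big)\le\mathbb E_S\exp(4\lambda^2|S||S^c|)\le e^{\alpha^2}.
$$
Thus $e^\Phi\le e^{\alpha^2}\,\mathbb Ee^{\alpha R}$.

*The nodes of heavy type.* For a set $I$ of types, let $n_I\sim\mathrm{Bin}(m,|I|/L)$ count the nodes with type in $I$. If $I$ is exactly the set of heavy types, then $R=n_I\ge|I|T$. Since $e^{\alpha+1}\le6L^{1/4}$,
$$
\mathbb Ee^{\alpha R}\le\sum_Ie^{-|I|T}\,\mathbb Ee^{(\alpha+1)n_I}\le\sum_I\exp\Big(-|I|T+\frac{m|I|}Le^{\alpha+1}\Big)\le(1+e^{-T/2})^L .
$$
The last quantity is at most $e$, because $T/2\ge6L^{1/4}\ge\log L$. Hence $\Phi\le1+\alpha^2$, which is (6.3).

#### 6.3.3 Part (b) when $K^2>2m\log K$

Now $m\le K^2$, $s\le K$ and $\mathcal E_*\le2K\sqrt{m\log K}$. For small $c_0$,
$$
\lambda\le\frac{K\sqrt{m\log K}}{8m^2}.\tag{6.4}
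$$
Draw $w$ uniformly among the labelings with sizes $n_1,\dots,n_K$, independently of $B$. Set $\xi_{ij}=B_{w(i)w(j)}$. For an independent copy $(w',B')$, define
$$
O_{aa'}=\#\{i:w(i)=a,\ w'(i)=a'\},\qquad X=\sum_{a,a'}O_{aa'}^2\le ms .
$$

*Averaging over the signs.* Given $w$ and $w'$, the overlap $\langle\xi,\xi'\rangle$ is a bilinear form in $(B_{ab})_{a\le b}$ and $(B'_{a'b'})_{a'\le b'}$. Its coefficient $\Gamma_{ab,a'b'}$ counts the node pairs with labels $\{a,b\}$ under $w$ and $\{a',b'\}$ under $w'$.

The row and column sums of $\Gamma$ are at most $s^2$. So $\lambda\|\Gamma\|_{\rm op}\le\lambda s^2\le1/2$, by (6.4). Also
$$
\Gamma_{ab,a'b'}\le O_{aa'}O_{bb'}+O_{ab'}O_{ba'},
$$
so $\|\Gamma\|_F^2\le4X^2$. Lemma 9 gives
$$
e^\Phi\le\mathbb E\exp(4\lambda^2X^2).\tag{6.5}
$$

*An exponential moment of $X$.* Put $\gamma=(\log K)/(2s)$. We claim that
$$
\mathbb Ee^{\gamma X}\le e^{C_4\gamma m}.\tag{6.6}
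$$
A table $o$ with the prescribed margins has probability $(\prod_an_a!)^2/(m!\prod_{a,a'}o_{aa'}!)$. The vector $(n_a)$ is a mode of the uniform multinomial law, which has at most $(m+1)^K$ atoms. Therefore $m!/\prod_an_a!\ge K^m(m+1)^{-K}$. Using $m!\le em(m/e)^m$ and writing $\mu=m/K^2$, we obtain
$$
\mathbb P(O=o)\le em(m+1)^{2K}\prod_{a,a'}\frac{e^{-\mu}\mu^{o_{aa'}}}{o_{aa'}!}.
$$
The prefactor is at most $e^{C\gamma m}$, since $m\le K^2$ and $\gamma m\ge(K\log K)/4$.

Write $X=m+\sum O_{aa'}(O_{aa'}-1)$, and sum over all tables with entries in $\{0,\dots,s\}$. Using $e^x-1\le xe^x$, we get
$$
\mathbb Ee^{\gamma X}\le e^{C\gamma m}\Big(1+\gamma\sum_{j=2}^s\frac{\mu^j}{j!}\,j^2e^{\gamma j^2}\Big)^{K^2}.
$$
For $1/K\le u\le1$ we have $K^u=(Ku)^uu^{-u}\le2Ku$. Taking $u=j/s$ gives $e^{\gamma j^2}\le(2jK/s)^{j/2}$. Since $\mu\le s/K\le1$, we also have $\mu^{j-1}(K/s)^{j/2}\le1$ for $j\ge2$. The inner sum is therefore at most
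$$
\mu\sum_{j\ge2}\frac{j^2(2j)^{j/2}}{j!}\le C\mu .
$$
As $K^2\mu=m$, this proves (6.6).

*Conclusion.* By (6.4), $4\lambda^2X\le4\lambda^2ms\le\gamma/2$. On the event $\{X>2C_4m\}$, it follows that $4\lambda^2X^2\le\gamma X-C_4\gamma m$. Splitting (6.5) on this event gives
$$
e^\Phi\le e^{16C_4^2\lambda^2m^2}+e^{-C_4\gamma m}\,\mathbb Ee^{\gamma X}\le2e^{16C_4^2\lambda^2m^2}.
$$
This yields (6.3) and completes the proof of Theorem 2. ∎

### 6.4 Proofs of Corollaries 3 and 4

It is enough to argue along subsequences.

*Corollary 3.* If $\psi$ is bounded away from zero, the upper bound is trivial. If $\psi\to0$, Theorem 1 with $h=\lceil xN\psi\rceil$ gives
$$
\mathbb P(|\hat\eta-\eta|\ge xN\psi)\le C/x+o(1)
$$
for each $x>0$. Taking $h=1$ gives exact recovery when $n\psi\to0$. The three impossibility statements follow from Theorem 2 with $h=\lceil N\psi\rceil$, $h=N$ and $h=1$, respectively.

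*Corollary 4(a).* We have $\mathcal E_*\le2(m\log K+K^2)$. So SNR-SEL holds, and $\psi_K\le2/\mathcal E$. Apply Corollary 3.

*Corollary 4(b).* If $\mathcal E\le c_0\mathcal E_*$, then $\mathcal E\psi_m\to\infty$, because $\mathcal E=o(m^2)$. Otherwise $\mathcal E>c_0m\log K$. This forces $\mathcal E=o(K^2)$, so $\mathcal E\psi_K\to\infty$.

Take $h=\lceil2xN/\mathcal E\rceil$. Since $N/\mathcal E=\rho/\kappa^2$ is bounded away from zero, $h=O(N/\mathcal E)=o(N)$. The exponent in the applicable part of Theorem 2 therefore tends to zero. ∎

### 6.5 Proof of Theorem 5

The proof of Theorem 1(a) and (c) did not use $g_1$, so it applies unchanged.

For the last claim we first bound the nuclear norm $\|\mathbf D\|_*$. This needs an argument, since the zero diagonal may give $\mathbf D$ full rank. For a uniform random $S\subseteq[m]$, let $\mathbf D_S$ agree with $\mathbf D$ on $S\times S^c$ and vanish elsewhere. This block avoids the diagonal, so $\mathbf D_S$ has rank at most $2K$. Moreover $\mathbf D=4\,\mathbb E_S\mathbf D_S$ and $\mathbb E_S\|\mathbf D_S\|_F^2=\kappa^2/2$. Hence
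$$
\|\mathbf D\|_*\le4\sqrt{2K}\,\mathbb E_S\|\mathbf D_S\|_F\le4\sqrt K\kappa .
$$

By Lemma 8 and SNR-FAST, $\|\mathbf W_1\|_{\rm op}\le\omega:=\kappa/(72\sqrt K)$ with probability at least $1-4/m$. On this event we argue as for singular value thresholding (Chatterjee, 2015).

Let $j$ be the number of singular values of $\mathbf Y_1$ above $2\omega$, with $\mathbf Y_1^{(0)}=0$. Then $\|\mathbf Y_1^{(j)}-\mathbf D\|_{\rm op}\le3\omega$. By Weyl's inequality, each of these $j$ singular values is at most twice the corresponding singular value of $\mathbf D$. Hence $\|\mathbf Y_1^{(j)}-\mathbf D\|_*\le3\|\mathbf D\|_*$, and
$$
2\|y^{(j)}-D\|^2\le\|\mathbf Y_1^{(j)}-\mathbf D\|_F^2\le9\omega\|\mathbf D\|_*\le\kappa^2/2 .
$$
It follows that $j\ge1$ and $\langle\operatorname{nor}(y^{(j)}),D\rangle\ge\kappa/3$.

Apply Lemma 10 with $q=\kappa/3$ and $|\mathcal U|\le m$. As $\mathcal E\ge C_1m$, its bound is at most $2me^{-c\mathcal E}+C\sqrt m/\mathcal E\le C/\sqrt m$. Lemma 11 then contributes $C\rho/(h\kappa^2)=CN/(h\mathcal E)$. ∎

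### 6.6 Proof of Proposition 6

We treat $z$; the argument for $w$ is identical. Let $G=(\Lambda_{z(i)z(j)})_{i,j\le m}$. It has rank $K$, so its range is spanned by the $K$ community indicators.

By Lemma 8 and (3.1), with probability at least $1-2/m$,
$$
\|\bar{\mathbf A}_2^--G\|_{\rm op}\le C\sqrt{mN\rho+\log m}/N+\rho\le\nu/4 .
$$
Condition on such a block 2, and let $\hat\Pi$ project on the $K$ chosen eigenvectors. Weyl's inequality gives $\|(I-\hat\Pi)\bar{\mathbf A}_2^-\|_{\rm op}\le\nu/4$, so $\|(I-\hat\Pi)G\|_{\rm op}\le\nu/2$. Each $x$ in the range of $G$ equals $Gy$ for some $y$ with $\|y\|\le\|x\|/\nu$. Therefore $\|\hat\Pi x\|\ge\|x\|/2$.

Columns of $G$ from two different communities $\mathcal C,\mathcal C'$ differ by $Gv$, where $v=1_{\mathcal C}/|\mathcal C|-1_{\mathcal C'}/|\mathcal C'|$. The vector $v$ lies in the range of $G$, and $\|v\|\ge2/\sqrt m$. After projection, these columns are thus at least $\nu/\sqrt m$ apart.

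Apply Lemma 7 to the projection of each centered column of $\bar{\mathbf A}_3^-$, with
$$
b=C\big\{\sqrt{\rho(K+\log m)/N}+(\log m)/N\big\}.
$$
With probability at least $1-1/m$, every projected column of $\bar{\mathbf A}_3^-$ is within $2b+\rho$ of the corresponding projected column of $G$. By (3.1), $2b+\rho\le\nu/(5\sqrt m)$.

Distances within a community are then at most $2\nu/(5\sqrt m)$, and distances between communities are at least $3\nu/(5\sqrt m)$. Single linkage returns the true partition. ∎
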